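# The approximability of minimum subsidies in price competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis et al. proved that the minimum subsidy needed to enforce an optimal assignment in a price competition game is NP-hard to approximate within any constant. They asked whether a logarithmic approximation, or one with small additive error, exists. We answer both questions negatively and give nearly matching upper and lower bounds on the approximation ratio. For inputs of $L$ bits, ratio $2^{L^{1-\varepsilon}}$ is NP-hard and ratio $2^{O(L)}$ is achievable. For $n$ buyer types, $m$ vendors and polynomially bounded integer data, ratio $(n+m)^{1-\varepsilon}$ is NP-hard and ratio $m+1$ is achievable. Along the way we prove that Minimum Monotone Satisfying Assignment is NP-hard to approximate within $N^{1-\varepsilon}$ on monotone circuits with $N$ nodes.

## 1. The problem and the results

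### The model

We use the model of [C+17]. There are vendors $1,\dots,m$ with unit costs $c_j\ge0$. There are $n$ buyer types with volumes $\mu_i>0$ and valuations $v_{ij}\ge0$. An extra vendor $0$, with $v_{i0}=c_0=p_0=0$, represents abstaining.

An assignment $x$ sends volume $x_{ij}$ of type $i$ to vendor $j$. It is *optimal* if it maximizes the welfare $\sum_{i,j}x_{ij}(v_{ij}-c_j)$. The maximum welfare is denoted $\mathrm{SW}^*$.

Fix an optimal $x$, and let $X_j=\sum_i x_{ij}$. A price vector $p\ge c$ is *feasible* if every buyer is assigned to a best option:

$$p_j-p_k\le v_{ij}-v_{ik}\qquad\text{for all } j,k\in\{0,\dots,m\}\text{ and all } i \text{ with }x_{ij}>0. \tag{1}$$

The vector $p=c$ is feasible. For $j\ge1$, the *threshold* of type $i$ for vendor $j$ is the highest price at which $i$ would buy from $j$:

$$\tau_{ij}(p)=\min_{k\in\{0,\dots,m\}\setminus\{j\}}\,(v_{ij}-v_{ik}+p_k).$$

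For $j\ge1$, condition (1) thus says that $p_j\le\tau_{ij}(p)$ whenever $x_{ij}>0$. The best profit that $j$ can obtain by deviating, and the subsidy that $j$ needs, are

$$\theta_j(p)=\max_{q\ge c_j}\ (q-c_j)\sum_{i:\,\tau_{ij}(p)\ge q}\mu_i,\qquad s_j(p)=\theta_j(p)-(p_j-c_j)X_j .$$

The maximum is attained at $q=c_j$ or at a threshold. For feasible $p$ we have $s_j(p)\ge0$.

**MinSubsidies** asks, given the game and $x$, for a feasible $p$ minimizing $s(p)=\sum_{j\ge1}s_j(p)$. We write $\mathrm{OPT}$ for the minimum. An instance is *integral* if all $v_{ij}$, $c_j$ and $x_{ij}$ are integers.

### What was known

Caragiannis, Chatzigeorgiou, Kanellopoulos, Krimpas, Protopapas and Voudouris [C+17] proved the following.

- MinSubsidies is NP-hard to approximate within any constant.
- Pricing at cost needs total subsidy at most $\mathrm{SW}^*$.
- In polynomial time one can decide whether $\mathrm{OPT}=0$ and, if so, find optimal prices.

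They asked whether there is a logarithmic approximation, and whether additive error $\rho\cdot\mathrm{SW}^*$ is achievable for small $\rho$. To my knowledge, their bounds have not been improved.

### What is new

Let $\varepsilon\in(0,1)$ be any constant.

**Theorem 1 (general inputs).** On inputs of $L$ bits, MinSubsidies is NP-hard to approximate within $2^{L^{1-\varepsilon}}$. It has a polynomial-time $2^{O(L)}$-approximation.

**Theorem 2 (small numbers).** MinSubsidies is NP-hard to approximate within $(n+m)^{1-\varepsilon}$, even on integral instances whose numbers are all $O((n+m)^4)$. On integral instances, an $(m+1)$-approximation can be computed in time polynomial in $n$, $m$ and the largest number in the input.

**Theorem 3 (additive error).** For every constant $\rho<1/17$, it is NP-hard to find a feasible $p$ with $s(p)\le\mathrm{OPT}+\rho\cdot\mathrm{SW}^*$.

All three hardness results hold with zero costs and a unique optimal assignment. In Theorems 1 and 2, each buyer type has positive value for at most two vendors. I do not claim that the constant $1/17$ is optimal.

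Theorem 2 rests on a new result about monotone circuits. A *monotone circuit* has input nodes and AND/OR gates of fan-in two. Its size $|C|$ counts all nodes. Let $\mathrm{opt}(C)$ be the least number of ones in an accepted input.

**Theorem 4.** For monotone circuits of size $N$, it is NP-hard to distinguish $\mathrm{opt}(C)\le N^{\varepsilon}$ from $\mathrm{opt}(C)\ge N^{1-\varepsilon}$.

This problem, Minimum Monotone Satisfying Assignment, was introduced in [GM97, ABMP01]. The previous NP-hardness factors I know of are $N^{o(1)}$: namely $2^{\log^{1-o(1)}N}$ [DS04], and $N^{1/(\log\log N)^{O(1)}}$ from the PCP of [DHK15]. Hardness $N^{1/3-\varepsilon}$ was known under a planted dense subgraph conjecture [CNW16]. An $N^{1-\varepsilon}$ integrality gap was sketched in [CMV23].

Umans [Um99] obtained polynomial factors for a different problem, in which the circuit need not be monotone and is only promised to accept a monotone set. For the parameterized problem see [Ma13, GLRZ26].

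**Borrowed ideas.** Gap amplification by dispersers appears in [Um99], self-composition of monotone circuits in [ABMP01], and hashing inside monotone circuits in [Ma13]. Recovering a sparse set prefix by prefix is standard in streaming algorithms. Section 3 uses the familiar iterated tent map. The algorithm of Section 6 is a propagation algorithm for min-closed constraints, in the spirit of [JC95].

## 2. Markets that enforce inequalities

In all our reductions, costs and unspecified valuations are zero. Each type has a unique favourite vendor, so the optimal assignment is unique. Zero valuations can be ignored: such a vendor is never better than abstaining and can earn nothing from that type.

Let $H\ge1$ be an integer. A *system* consists of a set $\Sigma$ of variables $z_g\in[0,H]$ and $R$ rules. Each rule is of one of two kinds:

- a *min rule* $z_g\ge\min(z_a,z_b)+w$, where $w$ is an integer with $|w|\le H$ and $a=b$ is allowed;
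- a *doubling rule* $z_g\ge2z_a$.

A rule holds *up to $\delta$* if it holds after adding $\delta$ to its left side.

Given integers $S\ge1$ and $\Lambda\ge4$, put

$$A=4H\Lambda,\qquad V=\Lambda S,\qquad B=H\big(|\Sigma|+R(2S+1)\big).$$

Note that $B$ does not depend on $\Lambda$. We build a market as follows.

Each variable $z_g$ gets a *signal vendor* $g$, and a type of volume $1$ that values only $g$, at $H$. Feasibility therefore forces $p_g\in[0,H]$. The remaining vendors are called *enforcers*.

A min rule gets one enforcer $e$ and four types. The last column gives the threshold of each type for its favourite vendor.

| Type | Volume | Favourite | Other value | Threshold |
|---|---|---|---|---|
| sensor | $S$ | $A+H$ for $e$ | $H$ for $a$ | $A+p_a$ |
| sensor | $S$ | $A+H$ for $e$ | $H$ for $b$ | $A+p_b$ |
| link | $1$ | $A+H-w$ for $e$ | $H$ for $g$ | $A+p_g-w$ |
| loyal | $V-2S-1$ | $A+H$ for $e$ | none | $A+H$ |

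A doubling rule gets two enforcers $e,f$ and four types.

| Type | Volume | Favourite | Other value | Threshold |
|---|---|---|---|---|
| sensor | $S$ | $A+H$ for $e$ | $H$ for $a$ | $A+p_a$ |
| shared | $V$ | $A+H$ for $e$ | $A/2+H$ for $f$ | $\min(A+H,\ A/2+p_f)$ |
| sensor | $S$ | $A+H$ for $f$ | $H$ for $g$ | $A+p_g$ |
| loyal | $V-S$ | $A+H$ for $f$ | none | $A+H$ |

At feasible prices, the threshold of the shared type for $f$ is $p_e-A/2$.

**Lemma 5.**

(a) If $z\in[0,H]^\Sigma$ satisfies all rules, then some feasible $p$ has signal prices $z$ and $s(p)\le B$.

(b) If $p$ is feasible and every enforcer has subsidy at most $\Lambda$, then the signal prices satisfy all rules up to $6H/S$.

*Proof.* (a) For a min rule set $p_e=A+\min(z_a,z_b)$. For a doubling rule set $p_e=A+z_a$ and $p_f=A+z_g$. The tables show that $p$ is feasible. We check that no enforcer needs a subsidy.

An enforcer sells a volume $X\le2V$. Its price is at least $A$ and equals the threshold of one of its sensors. A higher price loses that sensor and gains no buyers. No type values an enforcer above $A+2H$, so a higher price earns at most

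$$(A+2H)(X-S)\le AX+4HV-AS=AX.$$

This is no more than its current profit.

A lower positive price can gain buyers only for the enforcer $f$ of a doubling rule. It attracts the shared type at prices up to $A/2+z_a$. Doing so earns at most $2V(A/2+z_a)\le V(A+z_g)$, which is its current profit.

Finally, the types that value some signal vendor have total volume at most $|\Sigma|+R(2S+1)$. Each values exactly one signal vendor, at $H$. So the signal vendors together need at most $B$.

(b) Consider a min rule and put $t=\min(p_a,p_b)$. At price $A+t$, the enforcer keeps all its types except possibly the link. Feasibility gives $p_e\le A+p_g-w$. Hence

$$\Lambda\ge s_e\ge(A+t)(V-1)-(A+p_g-w)V\ge V(t+w-p_g)-(A+H).$$

Since $\Lambda+A+H\le6H\Lambda$, we get $t+w-p_g\le6H/S$.

Now consider a doubling rule. Vendor $f$ keeps its buyers at price $A$, so

$$p_f\ge A-\Lambda/V\ge A/2+H.$$

The threshold of the shared type for $e$ is therefore $A+H$. Thus $e$ keeps its buyers at price $A+p_a$, which gives $p_e\ge A+p_a-1/S$.

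The price $p_e-A/2$ lies in $[0,A]$, and at this price $f$ would sell volume $2V$. Since $p_f\le A+p_g$,

$$\Lambda\ge s_f\ge2V(p_e-A/2)-V(A+p_g)\ge V(2p_a-p_g-2/S).$$

So $2p_a-p_g\le3/S$. ∎

## 3. Exponential hardness

We prove the hardness part of Theorem 1. Let $\varphi$ be a 3-CNF formula with $\nu$ variables and at most $\nu$ clauses; dummy variables ensure this.

We encode a truth assignment by a single number $\xi$. Define

$$h_1=\xi-2^{\nu+1},\qquad h_{i+1}=|h_i|-2^{\nu-i}\quad(1\le i<\nu), \tag{2}$$

and call Boolean variable $i$ true when $h_i<0$.

Every truth assignment arises from some $\xi$ with $1\le|h_i|<2^\nu$ for all $i$. To see this, take the desired signs $\sigma_i\in\{\pm1\}$ and set

$$h_\nu=\sigma_\nu,\qquad h_i=\sigma_i(h_{i+1}+2^{\nu-i}),\qquad \xi=h_1+2^{\nu+1}.$$

Downward induction shows that $h_i$ has sign $\sigma_i$ and that $1\le|h_i|\le2^{\nu-i+1}-1$. Hence (2) holds.

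The functions $h_i$ are not monotone in $\xi$. However, $\xi+h_i$ and $\xi-h_i$ are monotone, and our rules can compute them.

Take $H=2^{\nu+3}$ and variables $\xi,d,o$ and $y_i^+,y_i^-$ for $1\le i\le\nu$. Impose the rules

$$d\ge2\xi,\qquad y_1^+\ge d-2^{\nu+1},\qquad y_1^-\ge o+2^{\nu+1}.$$

For $1\le i<\nu$, impose

$$y_{i+1}^+\ge y_i^+-2^{\nu-i},\qquad y_{i+1}^+\ge y_i^--2^{\nu-i},\qquad y_{i+1}^-\ge\min(y_i^+,y_i^-)+2^{\nu-i}.$$

Associate $y_i^+$ with the positive literal of variable $i$, and $y_i^-$ with the negative literal. For each clause, with associated variables $\alpha,\beta,\gamma$, add a new variable $u$ and the rules

$$u\ge\min(\alpha,\beta),\qquad \xi\ge\min(u,\gamma)+1.$$

**If $\varphi$ is satisfiable, the system has a solution.** Choose $\xi$ as above for a satisfying assignment. Set $d=2\xi$, $o=0$, $y_i^\pm=\xi\pm h_i$ and $u=\min(\alpha,\beta)$. Since $2^\nu<\xi<3\cdot2^\nu$, all values lie in $[0,H]$.

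The rules for $y_i^\pm$ hold by (2), because the maximum and minimum of $y_i^+,y_i^-$ are $\xi+|h_i|$ and $\xi-|h_i|$. The variable of a true literal has value $\xi-|h_i|\le\xi-1$. So the clause rules hold too.

**If all rules hold up to $\delta=1/(\nu+4)$, then $\varphi$ is satisfiable.** Define $h_i$ from $\xi$ by (2). Using $o\ge0$, induction on $i$ gives

$$y_i^\pm\ge\xi\pm h_i-(i+1)\delta.$$

The clause rules give $\min(\alpha,\beta,\gamma)\le\xi-1+2\delta$. So each clause contains a literal, associated with some $y_i^\pm$, for which

$$\pm h_i\le-1+(\nu+3)\delta<0.$$

That literal is true under the assignment encoded by $\xi$.

**The gap.** Apply Lemma 5 with $S=6H(\nu+4)$ and $\Lambda=2^QB$, where $Q=\nu^{\lceil3/\varepsilon\rceil}$. If $\varphi$ is satisfiable, then $\mathrm{OPT}\le B$. Otherwise $\mathrm{OPT}>2^QB$.

The market has $O(\nu)$ vendors and types, and its numbers have $O(Q)$ bits. So $L=O(\nu^2Q)$, and $L^{1-\varepsilon}\le Q$ for large $\nu$. A $2^{L^{1-\varepsilon}}$-approximation would therefore decide satisfiability. ∎

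## 4. Monotone circuits: proof of Theorem 4

We use the expanders of Guruswami, Umans and Vadhan [GUV09, Theorem 1.3]. For fixed $\alpha>0$ and any $2\le K\le2^\ell$, they construct an explicit bipartite graph with the following properties:

- the left side is $\{0,1\}^\ell$, and the left degree is $D=O((\ell\log K)^{1+1/\alpha})$;
- there are at most $D^2K^{1+\alpha}$ right vertices;
- every left set $Y$ with $|Y|\le K$ has at least $D|Y|/2$ neighbours.

After duplicating the right side, any $K$ left vertices have at least $K$ neighbours. This gives the form we need.

**Fact 6.** For each $\alpha>0$ there is a constant $c(\alpha)$ such that the following holds for all $\ell\ge2$ and $2\le K\le2^\ell$. There is a map $\Gamma:\{0,1\}^\ell\times[D]\to[M]$, computable in time polynomial in $\ell$, with $D\le\ell^{c(\alpha)}$ and $M\le\ell^{c(\alpha)}K^{1+\alpha}$. Write $\Gamma(u)=\{\Gamma(u,d):d\in[D]\}$. For every $W\subseteq[M]$ with $|W|<K$, fewer than $K$ strings $u$ satisfy $\Gamma(u)\subseteq W$.

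As before, $\varphi$ is a 3-CNF formula with $\nu\ge2$ variables and at most $\nu$ clauses.

### A polynomial gap

**Lemma 7.** There is an absolute integer constant $c_0$ with the following property. Given $\varphi$ and an integer $2\le K\le2^\nu$, one can construct in time $\mathrm{poly}(\nu,K)$ a monotone circuit $F$ of size at most $(\nu K)^{c_0}$ such that:

- if $\varphi$ is satisfiable, then $\mathrm{opt}(F)\le\nu^{c_0}$;
- otherwise, $\mathrm{opt}(F)\ge K$.

*Proof.* Identify the binary strings of length at most $\nu$ with distinct strings of length $\nu+1$, by appending $10\cdots0$. Take $\Gamma$ from Fact 6 with $\ell=\nu+1$ and $\alpha=1$.

The inputs of $F$ are $w_1,\dots,w_M$. Let $W=\{k:w_k=1\}$, and call a string $u$ *present* if $\Gamma(u)\subseteq W$. The circuit rebuilds present strings one bit at a time and stores them in hash tables. We allow the constants $0$ and $1$ in the circuit and remove them at the end.

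*Testing presence.* For $u\in\{0,1\}^t$, let

$$\langle u\rangle=(u_1,1-u_1,\dots,u_t,1-u_t).$$

The predicate $\Gamma(u,d)=k$ has a Boolean circuit of size $\mathrm{poly}(\nu)$. Pushing negations to the inputs gives a monotone circuit $E_{t,d,k}$ that computes this predicate from $\langle u\rangle$. For a vector $\mathbf r$ of $2t$ wires, define

$$\mathrm{Test}_t(\mathbf r)=\bigwedge_{d\in[D]}\ \bigvee_{k\in[M]}\big(w_k\wedge E_{t,d,k}(\mathbf r)\big).$$

This is a monotone circuit in $\mathbf r$ and $w$. Moreover, $\mathrm{Test}_t(\langle u\rangle)=1$ exactly when $u$ is present.

*The tables.* Choose a prime $q$ with $\nu^2K^2<q\le2\nu^2K^2$. For $a\in\mathbb F_q$ and $u\in\{0,1\}^t$, let

$$h_a(u)=\sum_{i=1}^tu_ia^i.$$

For each $a$ we build a separate table with cells $(t,y)$, where $0\le t\le\nu$ and $y\in\mathbb F_q$. A cell consists of a flag wire and $2t$ data wires. The flag of cell $(0,y)$ is $1$ if $y=0$ and is $0$ otherwise.

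For $t\ge1$, cell $(t,y)$ has one *candidate* for each $b\in\{0,1\}$:

- Its data $\mathbf r_b$ are the data of cell $(t-1,\,y-ba^t)$, followed by $(b,1-b)$.
- Its pass bit $\pi_b$ is the AND of that earlier cell's flag and $\mathrm{Test}_t(\mathbf r_b)$.

The flag of cell $(t,y)$ is $\pi_0\vee\pi_1$. Its data are $(\pi_0\wedge\mathbf r_0)\vee(\pi_1\wedge\mathbf r_1)$, coordinatewise.

View $\varphi$ as a monotone formula in its $2\nu$ literals. Table $a$ *accepts* if some cell $(\nu,y)$ has flag $1$ and data satisfying this formula. The circuit $F$ accepts if all $q$ tables accept. It is monotone and has size $\mathrm{poly}(\nu,K)$.

*Completeness.* Let $u$ satisfy $\varphi$, and let $u_{\le t}$ denote its prefix of length $t$. Take $W=\bigcup_{t=1}^\nu\Gamma(u_{\le t})$, so that $|W|\le\nu D$.

Fix any $a$. By induction on $t$ and the monotonicity of $\mathrm{Test}_t$, cell $(t,h_a(u_{\le t}))$ has flag $1$ and data coordinatewise at least $\langle u_{\le t}\rangle$. So every table accepts.

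*Soundness.* Suppose that $|W|<K$ and that $F$ accepts. Let $P_t$ be the set of strings of length $t$ all of whose nonempty prefixes are present. By Fact 6, $|P_t|<K$.

Two distinct strings of equal length have the same hash for at most $\nu$ values of $a$. So at most $\nu^2\binom K2<q$ values of $a$ cause a collision within some $P_t$. Fix an $a$ for which $h_a$ is injective on every $P_t$.

We claim that table $a$ is exact. That is, if $y=h_a(u)$ for some $u\in P_t$, then cell $(t,y)$ has flag $1$ and data $\langle u\rangle$; otherwise the cell is all zero.

The claim holds for $t=0$. Assume it for $t-1$. Then the passing candidates at level $t$ correspond exactly to the present strings $ub$ with $u\in P_{t-1}$. These are the strings of $P_t$. The candidate for $ub$ carries $\langle ub\rangle$ to cell $(t,h_a(ub))$. By injectivity, no cell receives two passing candidates. This proves the claim.

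Table $a$ accepts, so some $u\in P_\nu$ satisfies $\varphi$.

Finally, eliminate the constants by simplification. If the whole circuit becomes a constant, completeness and soundness tell us whether $\varphi$ is satisfiable. We then output a single variable if it is, and an AND of $K$ variables if it is not. ∎

### Amplification to a near-linear gap

Composing $F$ with itself multiplies both gaps and sizes, so it does not improve the exponent. We therefore compress the inputs with Fact 6 before each composition.

Fix an integer $r\ge2$. Put

$$c=\lceil c(1/r)\rceil,\qquad \lambda=\nu^{c+c_0},\qquad K=\lambda^r,\qquad N=K^{r+c_0+3}.$$

These numbers are polynomial in $\nu$. We may assume that $\nu$ is large enough that $N\le2^\nu$ and $\lambda\ge r$. Let $F$ be the circuit of Lemma 7. Then $|F|\le K^{c_0+1}$.

Set $C_1=F$. For $1\le t<r$, construct $C_{t+1}$ from $C_t$ as follows.

1. Name the inputs of $C_t$ by distinct strings in $\{0,1\}^\nu$. The size bound below shows that there are enough strings.
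2. Take $\Gamma_t$ from Fact 6 with $\ell=\nu$, $\alpha=1/r$ and set-size parameter $K^t$. Its degree is at most $\nu^c$, and its range has size $M_t\le\nu^cK^{r+1}$.
3. Take $M_t$ copies of $F$ on disjoint inputs. Replace each input $u$ of $C_t$ by the AND of the outputs of the copies indexed by $\Gamma_t(u)$.

*Size.* With $Z=K^{r+1}|F|$, we have $|C_{t+1}|\le\lambda(|C_t|+Z)$. Induction gives

$$|C_t|\le t\lambda^{t-1}Z\le KZ\le N.$$

*Satisfiable case.* To switch on an optimal set of inputs of $C_t$, it suffices to satisfy at most $\nu^c\,\mathrm{opt}(C_t)$ copies of $F$. Hence $\mathrm{opt}(C_{t+1})\le\lambda\,\mathrm{opt}(C_t)$, and so $\mathrm{opt}(C_r)\le\lambda^r=K$.

*Unsatisfiable case.* We show that $\mathrm{opt}(C_t)\ge K^t$. Lemma 7 gives the case $t=1$. By induction, an accepted input of $C_{t+1}$ switches on at least $K^t$ inputs of $C_t$. By Fact 6, at least $K^t$ copies of $F$ must then accept. Each of them needs at least $K$ ones, and their inputs are disjoint. So $\mathrm{opt}(C_{t+1})\ge K^{t+1}$.

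Pad $C_r$ with redundant gates to size exactly $N$. Choose $r$ so that $(c_0+3)/(r+c_0+3)\le\varepsilon$. Then $K\le N^\varepsilon$ and $K^r\ge N^{1-\varepsilon}$. This proves Theorem 4. ∎

## 5. Near-linear hardness with small numbers

**Lemma 8.** From a monotone circuit $C$ of size $N$, one can construct in polynomial time an integral market and a number $B$ such that

$$\tfrac14B\cdot\mathrm{opt}(C)\le\mathrm{OPT}\le3B\cdot\mathrm{opt}(C).$$

The market has $n+m=\Theta(N)$, its numbers are $O(N^4)$, and each type values at most two vendors.

*Proof.* Take $H=1$. Use a variable $z_g$ for each node $g$, and one more variable $z_\top$. A low value will mean "true". The rules are:

- $z_g\ge\min(z_a,z_b)$ for each gate $g=a\vee b$;
- $z_g\ge z_a$ and $z_g\ge z_b$ for each gate $g=a\wedge b$;
- $z_\top\ge z_{\mathrm{out}}+1$, where out is the output node.

Build the market of Section 2 with $S=12N$ and $\Lambda=NB$. Here $\max(N,6)\le B=O(N^2)$.

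For each input node $g$, add a vendor $g'$ and two types. The first type has volume $B$ and values $g'$ at $2$. The second has volume $1$, and values $g'$ at $2$ and $g$ at $1$. The new feasibility condition and deviation profit are

$$p_{g'}\le1+p_g,\qquad\theta_{g'}(p)=\max\{2B,\ (B+1)(1+p_g)\}. \tag{3}$$

These additions do not affect the enforcers' subsidies. They raise the subsidy of each signal vendor by at most $1$. The size claims follow from the construction.

*Upper bound.* Take an accepted input with $\mathrm{opt}(C)\ge1$ ones. Set $z_g=0$ at true nodes, $z_g=1$ at false nodes, and $z_\top=1$. All rules hold.

Use the prices of Lemma 5(a), and set $p_{g'}=1+z_g$. By (3), vendor $g'$ needs $B-1$ if $g$ is true and nothing otherwise. The total is at most

$$B+N+B\cdot\mathrm{opt}(C)\le3B\cdot\mathrm{opt}(C).$$

*Lower bound.* Let $p$ be feasible. If $s(p)>\Lambda=NB$, we are done. Otherwise, by Lemma 5(b), all rules hold up to $\delta=1/(2N)$.

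Declare input $g$ true when $p_g\le1/2$, and evaluate the circuit. Number the nodes $1,\dots,N$ in topological order. By induction, if node $i$ is false then $p_i>1/2-(i-1)\delta$. In particular, every false node has price greater than $\delta$.

The last rule gives $p_{\mathrm{out}}\le\delta$, so the output is true. Hence at least $\mathrm{opt}(C)$ inputs are true. For each true input $g$, (3) gives

$$s_{g'}(p)\ge2B-\tfrac32(B+1)\ge B/4.\qquad∎$$

Lemma 8, together with Theorem 4 applied with $\varepsilon/3$, proves the hardness part of Theorem 2.

## 6. The algorithms

Consider an integral instance. Let $T=\sum_i\mu_i$, and let $U$ be the largest of $1$, the valuations and the costs. Call a vendor $j\ge1$ *active* if $X_j>0$. If no vendor is active, then $p=c$ needs no subsidy. We therefore assume that some vendor is active.

We use three observations.

**Monotonicity.** If $\delta\ge0$ and $p'_k\le p_k+\delta$ for all $k$, then

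$$\theta_j(p')\le\theta_j(p)+T\delta. \tag{4}$$

Indeed, thresholds grow by at most $\delta$. So every type attracted by price $q$ under $p'$ is attracted by price $q-\delta$ under $p$. If $q-\delta<c_j$, the profit at $q$ is at most $T\delta$ anyway.

**Capping.** Replacing each $p_j$ by $\min(p_j,U)$ preserves feasibility and all subsidies. Only inactive vendors are affected, and they remain no better than abstaining. So we may assume $p\le U$. In particular, the minimum is attained.

**Rounding.** The inequalities (1) have integer right sides. They are therefore preserved when we apply to every coordinate a nondecreasing map that commutes with adding integers.

**Lemma 9.** If $\mathrm{OPT}<1/(7T^2)$, then some integer feasible vector $p'\le U$ has $s(p')=0$.

*Proof.* Let $p\le U$ be optimal. Put $\eta=s(p)$ and $\delta=3T\eta<1$. We first show that the price of each active vendor $j$ is within $\delta$ of an integer.

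Let $\tau=\min\{\tau_{ij}(p):x_{ij}>0\}$. Vendor $j$ keeps its buyers at price $\tau$, and $X_j\ge1$. Hence $0\le\tau-p_j\le\eta$. Write

$$\tau=v_{ij}-v_{ik}+p_k$$

with $x_{ij}>0$ and $k\ne j$. If $k=0$, then $\tau$ is an integer and we are done.

Suppose that $k\ge1$. Since $j$ is a best option for type $i$,

$$\tau_{ik}(p)=p_k-(\tau-p_j)\ge p_k-\eta.$$

If $p_k-\eta\ge c_k$, then vendor $k$ can sell volume at least $X_k+1$ at price $p_k-\eta$. Since $X_k+1\le T$,

$$\eta\ge s_k(p)\ge(p_k-c_k-\eta)(X_k+1)-(p_k-c_k)X_k\ge p_k-c_k-T\eta.$$

Thus $p_k-c_k\le(T+1)\eta$. This bound also holds if $p_k-\eta<c_k$. So $p_j$ is within $(T+2)\eta\le\delta$ of the integer $v_{ij}-v_{ik}+c_k$.

Now let $p'_j=\lfloor p_j+\delta\rfloor$ for all $j$. This vector is feasible and is at most $U$. It satisfies $p'_j\le p_j+\delta$ for every $j$, and $p'_j\ge p_j-\delta$ for active $j$. By (4),

$$s_j(p')\le\eta+2T\delta\le7T^2\eta<1.$$

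Each $s_j(p')$ is a nonnegative integer, so it is zero. ∎

### The algorithm of Theorem 1

Scale the monetary data and the volumes so that the instance is integral. This multiplies all subsidies by a common factor, and gives $T,U\le2^{O(L)}$.

If $\mathrm{OPT}=0$, use the polynomial-time algorithm for ComputePrice from [C+17]. It finds equilibrium prices for a given assignment whenever they exist.

Otherwise output $p=c$. Its total subsidy is at most $mTU$. By Lemma 9, the ratio is at most $7mT^3U=2^{O(L)}$. ∎

### The algorithm of Theorem 2

Let $G=7mT^3$. For each budget $b\in\{0,1/G,2/G,\dots,TU\}$, start from $p=c$ and repeat the following steps.

1. If an inequality $p_j-p_k\le v_{ij}-v_{ik}$ of (1) is violated, raise $p_k$ by $1/G$.
2. Otherwise, if some active $j$ has $s_j(p)>b$, raise $p_j$ by $1/G$.
3. Otherwise, record $p$ and end the run.

Abandon a run if it tries to raise $p_0$, or to raise a price above $U$. Output the recorded vector of least total subsidy. Each run makes at most $mUG$ increases, so the running time is polynomial in $n,m,T,U$.

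Let $\bar p\le U$ be any feasible vector whose entries are multiples of $1/G$. Consider the run with

$$b=\max_{j\text{ active}}s_j(\bar p),$$

which is one of the budgets tried. We claim that this run maintains $p\le\bar p$. Both vectors lie on the grid, so it suffices to show that a coordinate where they agree is never raised.

- If $p_k=\bar p_k$, then $p_j-p_k\le\bar p_j-\bar p_k$. So step 1 does not raise $p_k$. This includes $k=0$.
- If $j$ is active and $p_j=\bar p_j$, then $s_j(p)\le s_j(\bar p)\le b$ by (4). So step 2 does not raise $p_j$.

The run therefore records a feasible $p\le\bar p$. Each active vendor needs at most $b\le s(\bar p)$. Each inactive vendor needs $\theta_j(p)\le\theta_j(\bar p)\le s(\bar p)$. Hence the output has total subsidy at most $m\,s(\bar p)$.

If $\mathrm{OPT}<1/(7T^2)$, take $\bar p$ from Lemma 9. The output then needs no subsidy.

Otherwise, obtain $\bar p$ by rounding an optimal vector down to multiples of $1/G$. This vector is feasible, and (4) gives $s(\bar p)\le\mathrm{OPT}+T/G$. The output then has total subsidy at most

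$$m\cdot\mathrm{OPT}+\frac1{7T^2}\le(m+1)\,\mathrm{OPT}.\qquad∎$$

## 7. Additive hardness: proof of Theorem 3

Consider systems of $E$ linear equations over $\mathbb F_2$, each in exactly three variables. Håstad [Hå01] proved that, for every $\delta>0$, it is NP-hard to distinguish the following cases:

- some assignment violates at most $\delta E$ equations;
- every assignment violates at least $(1/2-\delta)E$ equations.

### A covering problem

Suppose that variable $y$ occurs in $d_y\ge1$ equations. Give each of its two literals $\ell$ the weight $d_\ell=d_y$, and create the clause $y\vee\neg y$ with penalty $d_y$. For each equation, create the four 3-clauses that express it, each with penalty $2$. Write $\pi_e$ for the penalty of clause $e$.

The total weight is $6E$, the total penalty is $11E$, and there are at most $7E$ clauses.

The *cost* of a set $Y$ of literals is its weight plus the penalties of the clauses that contain no literal of $Y$. Let $\kappa$ be the minimum cost, and let $\beta$ be the minimum number of violated equations. We claim that

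$$\kappa=3E+2\beta. \tag{5}$$

The set of true literals of an assignment costs $3E$ plus twice the number of violated equations. It remains to show that any $Y$ can be turned into such a set at no extra cost.

If $Y$ contains neither literal of some variable, add one of them. This does not raise the cost. Next, for each variable with both literals in $Y$, delete one of the two, uniformly and independently. The weight saved is at least the number of equations that contain such a variable. Each of these equations is now violated with probability $1/2$, so its expected penalty is $1$. All other penalties are unchanged. The expected cost therefore does not rise, which proves (5).

### The market

Fix an integer $Z\ge2$. Each literal $\ell$ gets a vendor, and a type of volume $d_\ell$ that values this vendor at $Z^2$. Each clause $e$ gets a vendor and two types:

- a type of volume $1$ that values $e$ at $1$;
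- a type of volume $\pi_eZ$ that values $e$ at $Z+1$ and each literal of $e$ at $Z$.

Then $\mathrm{SW}^*\le17EZ^2+18EZ$. A price vector is feasible exactly when all $p_\ell\in[0,Z^2]$ and all $p_e\in[0,1]$.

The second type of each clause has utility at least $Z$, so no literal vendor can attract it at a positive price. Hence

$$s_\ell(p)=d_\ell(Z^2-p_\ell).$$

Put $z_e=\min(Z,\min_{\ell\in e}p_\ell)$. Then $\theta_e(p)=\max\{\pi_eZ+1,\ \pi_eZ(1+z_e)\}$. It follows that

$$s_e(p)\ge\max\{0,\ \pi_eZz_e-1\},$$

with equality when $p_e=1$.

Given an optimal $Y$, set $p_\ell=0$ for $\ell\in Y$, set $p_\ell=Z^2$ for the other literals, and set every $p_e=1$. This shows that $\mathrm{OPT}\le Z^2\kappa$.

Conversely, let $p$ be feasible. Choose $t$ uniformly from $(0,Z)$ and let $Y=\{\ell:p_\ell<t\}$. Clause $e$ is uncovered with probability $z_e/Z$, so $Z^2$ times its expected penalty is at most $s_e(p)+1$. A literal can belong to $Y$ only if $p_\ell<Z$, and in that case $Z^2d_\ell\le s_\ell(p)+Zd_\ell$. Summing over clauses and literals gives $Z^2\kappa\le s(p)+13EZ$. Therefore

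$$Z^2\kappa-13EZ\le\mathrm{OPT}\le Z^2\kappa.$$

By (5), Håstad's two cases give, respectively,

$$\mathrm{OPT}\le(3+2\delta)EZ^2\qquad\text{and}\qquad\mathrm{OPT}\ge(4-2\delta-13/Z)EZ^2.$$

These bounds differ by at least

$$\frac{1-4\delta-13/Z}{17+18/Z}\cdot\mathrm{SW}^*.$$

For any $\rho<1/17$, this exceeds $\rho\cdot\mathrm{SW}^*$ for suitable constants $\delta$ and $Z$. An algorithm with additive error $\rho\cdot\mathrm{SW}^*$ would then distinguish the two cases. ∎
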